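\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dn}{{\downarrow}}
\newcommand{\nn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
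\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\orb}{Orb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\pred}{pred}
\DeclareMathOperator{\id}{Id}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Reflexive spaces without invariant strictly convex renormings]{Reflexive spaces without invariant strictly convex renormings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a reflexive Banach space on which no equivalent strictly convex norm is invariant under all linear isometries. Thus the renorming theorems of Lindenstrauss and Troyanski have no invariant version, and separability cannot be dropped from Lancien's theorem. The space has density $\aleph_1$, and an abelian group of isometries already causes the failure. We then ask which groups act in this way. Every uniformly bounded representation of a countable group on a reflexive space admits an invariant locally uniformly rotund renorming. In contrast, every group of cardinality at least continuum has an isometric representation on a reflexive space with no invariant strictly convex renorming. Hence, among virtually solvable groups, and under the continuum hypothesis among all discrete groups, the renorming question of de la Salle has a positive answer on all reflexive spaces exactly for the countable groups. The classification extends to metrizable locally compact groups.
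\end{abstract}

\maketitle

\section{Introduction}

Two subjects meet in this paper: the renorming theory of reflexive Banach spaces and the theory of isometric group representations on them.

The first has been well understood for a long time. Lindenstrauss \cite{Li66} proved that every reflexive space has an equivalent strictly convex norm. Amir and Lindenstrauss \cite{AmLi68} extended this to weakly compactly generated spaces, and Troyanski \cite{Tr71} showed that the norm can even be taken locally uniformly rotund (LUR). We refer to \cite{DGZ} for an account of this theory.

In the second subject a better norm is useful only if the group still acts by isometries. Such norms are available for two classes of reflexive spaces. A superreflexive space has an equivalent uniformly convex norm invariant under all its isometries \cite[Proposition 2.3]{BFGM}. By a theorem of Lancien \cite{La93}, a separable reflexive space has an equivalent LUR norm with the same invariance. Both facts are used in the study of fixed points, of cohomology and of isometry groups (see e.g. \cite{BFGM,FR13,AFGR19,Ro22}).

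In 2018, Mikael de la Salle asked which conditions on a Banach space, a group and an isometric action guarantee an equivalent invariant strictly convex norm. Doucha \cite{Do26} began the systematic study of this question. Dantas and Doucha \cite{DD26} then characterized the actions on separable spaces for which such a norm exists. They proved that it always exists for abelian groups, and that a finitely generated group has this property on all separable spaces exactly when it is virtually abelian. Their counterexamples are separable, hence not reflexive. To our knowledge, it has remained open whether reflexivity alone is enough. Our first result shows that it is not.

\begin{thmx}\label{thm:A}
There are a reflexive Banach space $X$ of density $\aleph_1$ and an abelian group $G$ of linear isometries of $X$ such that no equivalent $G$-invariant norm on $X$ is strictly convex, Kadec--Klee, or G\^ateaux smooth.
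\end{thmx}

By Lancien's theorem the density is the least possible. Theorem~\ref{thm:A} also shows that both the characterization and the theorem on abelian groups from \cite{DD26} fail for non-separable spaces, even reflexive ones (see Remark~\ref{rem:extreme}).

One is then led to ask which groups admit such an action. For separable spaces the answer in \cite{DD26} depends on the algebraic structure of the group. For reflexive spaces it turns out to be governed by the size of the group. We write $\cc=2^{\aleph_0}$.

\begin{thmx}\label{thm:B}
Let $G$ be a metrizable locally compact group, for instance a discrete group.
\begin{enumerate}
\item If $G$ is separable, then every uniformly bounded representation of $G$ on a reflexive space, of any density, admits an equivalent $G$-invariant LUR norm.
\item If the density of $G$ is at least $\cc$, or if $G$ is non-separable and virtually solvable, then $G$ has an isometric representation on a reflexive space that admits no equivalent $G$-invariant strictly convex norm.
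\end{enumerate}
\end{thmx}

\begin{corollary*}[see Corollary~\ref{cor:classification}]
Let $G$ be a discrete group, and assume either that $G$ is virtually solvable or that the continuum hypothesis holds. Then every uniformly bounded representation of $G$ on a reflexive space admits an equivalent $G$-invariant strictly convex norm if and only if $G$ is countable.
\end{corollary*}

We do not know whether the continuum hypothesis can be removed. The discrete groups that we leave undecided are those with $\aleph_1\leq|G|<\cc$ in which every abelian quotient of every subgroup is countable.

The first part of Theorem~\ref{thm:B} comes from a separable reduction, which also carries the characterization from \cite{DD26} over to weakly compactly generated spaces.

\begin{thmx}\label{thm:C}
Let a separable topological group $G$ act continuously by linear isometries on a weakly compactly generated space $X$. Then $X$ admits an equivalent $G$-invariant strictly convex norm if and only if each $x\in X$ is an extreme point of the closed absolutely convex hull of its orbit.
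\end{thmx}

Let us describe the counterexamples. We begin with a directed graph on which every real function that is essentially non-decreasing along the edges is constant along many of them. We use the group to unfold the graph into a partial order whose principal lower sets form a relatively weakly compact family. This family spans a reflexive space. An invariant norm on that space descends to a function on the original graph, and the edges along which this function is constant give segments in a sphere.

Several ingredients are borrowed. Producing segments by forcing a supremum to be attained goes back to Day \cite{Da55}, and our version is close to Haydon's arguments with bad points of trees \cite{Ha99}. Reflexivity comes from the interpolation method of \cite{DFJP}, whose compatibility with group actions was exploited by Megrelishvili \cite{Me03}. The unfoldings are voltage covers in the sense of \cite{GrTu87}, and one of our graphs is modelled on Zykov's triangle-free graphs \cite{Zy49}. The positive results are equivariant adaptations of \cite{AmLi68,Tr71,Zi84}.

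Section~\ref{sec:prelim} collects the results we quote and introduces saturated graphs and their stable covers. In Section~\ref{sec:covers} we turn a stable cover into a reflexive space without good invariant norms (Theorem~\ref{thm:covers}). Section~\ref{sec:separable} treats separable groups and proves Theorem~\ref{thm:C}. In Section~\ref{sec:examples} we construct the covers and prove Theorems~\ref{thm:A} and~\ref{thm:B}. The appendix contains the invariant form of a classical gluing lemma.

\section{Preliminaries and main definitions}\label{sec:prelim}

Banach spaces are real; for complex scalars see Remark~\ref{rem:complex}. Cardinals are identified with initial ordinals, and $\dens$ denotes the density character. Unexplained notions from renorming theory can be found in \cite{DGZ}.

\subsection{Group actions and renormings}
As in \cite{DD26}, a \emph{$G$-Banach space} is a Banach space on which the topological group $G$ acts continuously by linear isometries. A uniformly bounded representation becomes isometric under the equivalent norm $\sup_{g\in G}\|g\cdot x\|$, so we lose nothing by considering only $G$-Banach spaces. An \emph{invariant renorming} is an equivalent $G$-invariant norm. We write $\orb(x,-x)=\{\pm g\cdot x\colon g\in G\}$.

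For a seminorm $p$ put
\[\Delta_p(x,y):=2p(x)^2+2p(y)^2-p(x+y)^2\geq\big(p(x)-p(y)\big)^2.\]
A norm $p$ is \emph{LUR} if $\Delta_p(x,x_k)\to0$ implies $p(x_k-x)\to0$. It is strictly convex if and only if this implication holds for constant sequences. It is \emph{Kadec--Klee} if weak and norm convergence of sequences agree on its unit sphere. A Banach space is \emph{weakly compactly generated} (WCG) if it is the closed span of a weakly compact set. Reflexive spaces are WCG and have the Radon--Nikod\'ym property.

\begin{definition}
A $G$-Banach space is \emph{bad} if it is reflexive and none of its invariant renormings is strictly convex, Kadec--Klee, or G\^ateaux smooth.
\end{definition}

We shall use the following four results.

\begin{theorem}[Lancien \cite{La93}; see also \cite{AFGR19}]\label{thm:Lancien}
A separable Banach space with the Radon--Nikod\'ym property has an equivalent LUR norm that is invariant under all surjective linear isometries.
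\end{theorem}

\begin{theorem}[{Dantas and Doucha \cite[Theorem 3.1]{DD26}}]\label{thm:DD}
A separable $G$-Banach space has a strictly convex invariant renorming if and only if each of its vectors $x$ is an extreme point of $\overline{\co(\orb(x,-x))}$.
\end{theorem}

\begin{theorem}[{Grothendieck \cite[Th\'eor\`eme 6]{Gr52}}]\label{thm:Grothendieck}
Let $P$ be a set. A bounded set $W\subseteq\ell_\infty(P)$ is relatively weakly compact if and only if
\[\lim_i\lim_j x_j(p_i)=\lim_j\lim_i x_j(p_i)\]
for all sequences $(x_j)\subseteq W$ and $(p_i)\subseteq P$ for which both iterated limits exist.
\end{theorem}

\begin{theorem}[{Davis, Figiel, Johnson and Pe\l czy\'nski \cite[Lemma 1]{DFJP}}]\label{thm:DFJP}
Let $K$ be a weakly compact absolutely convex subset of a Banach space $E$, and let $\|\cdot\|_n$ be the Minkowski functional of $2^nK+2^{-n}B_E$. Then
\[Z:=\Big\{x\in E\colon \|x\|_Z^2:=\sum_{n=1}^\infty\|x\|_n^2<\infty\Big\}\]
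is a reflexive Banach space, $K\subseteq B_Z$, and the inclusion $Z\to E$ is bounded.
\end{theorem}

\subsection{Stable orders, saturated graphs, and covers}
For an element $q$ of a partially ordered set $P$ we write $\dn q:=\{p\in P\colon p\leq q\}$.

\begin{definition}
A \emph{ladder} in $P$ is a pair of sequences $(p_i)_{i\in\N}$, $(q_j)_{j\in\N}$ such that $p_i\leq q_j$ for $i<j$ and $p_i\not\leq q_j$ for $i>j$. We call $P$ \emph{stable} if there is no ladder in $P$ and none in the opposite order.
\end{definition}

The word comes from model theory. Here is a convenient sufficient condition.

\begin{lemma}\label{lem:joins}
Suppose that $P$ has no infinite chain, and that any two elements with a common upper bound have a least upper bound. Then $P$ is stable.
\end{lemma}

\begin{proof}
Let $(p_i)$, $(q_j)$ be a ladder in $P$. The joins $s_n:=p_1\vee\dots\vee p_n$ exist and satisfy $s_n\leq q_{n+1}$. They are non-decreasing, so they are constant from some $N$ on. Then $p_{N+2}\leq s_N\leq q_{N+1}$, a contradiction.

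Now let $(p_i)$, $(q_j)$ be a ladder in the opposite order. The set $\{q_j\colon j>n\}$ is bounded above by $p_n$. The joins of its initial segments stabilize, so it has a least upper bound $u_n\leq p_n$. The sequence $(u_n)$ is non-increasing, so it is constant from some $N$ on. Then $q_{N+1}\leq u_N=u_{N+2}\leq p_{N+2}$, again a contradiction.
\end{proof}

By a \emph{graph} we mean a set $L$ with an irreflexive relation $\to$. If $v\to w$, then $w$ is a \emph{successor} of $v$.

\begin{definition}\label{def:saturated}
A graph $L$ is \emph{saturated} if there is an unbounded function $r\colon L\to\omega_1$, called the \emph{rank}, with the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item If $v\in L$ and $\gamma<r(v)$, then $v$ has uncountably many successors of rank $\gamma$.
\item If $\gamma<\omega_1$ and $r$ is unbounded on each of the sets $V_1,V_2,\ldots\subseteq L$, then one can choose $v_n\in V_n$ so that the vertices $v_n$, $n\in\N$, have uncountably many common successors of rank $\gamma$.
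\end{enumerate}
\end{definition}

\begin{definition}\label{def:cover}
Let $G$ be a discrete group and $L$ a graph. A \emph{$G$-cover} of $L$ is a partial order on $G\times L$, invariant under the action $h\cdot(g,v):=(hg,v)$, together with an element $a_{vw}\in G$ for each edge $v\to w$, such that
\begin{enumerate}[label=(C\arabic*)]
\item $(1_G,v)<(a_{vw},w)$ whenever $v\to w$;
\item for each fixed $v\in L$, every point of $G\times L$ lies in only finitely many of the sets
\[D_{vw}:=\dn(a_{vw},w)\setminus\dn(1_G,v),\]
where $w$ ranges over the successors of $v$.
\end{enumerate}
\end{definition}

\section{Stable covers and invariant renormings}\label{sec:covers}

In this section $G$ is discrete. We first attach a reflexive space to a stable order.

\begin{proposition}\label{prop:space}
Let $G$ act by order automorphisms on an infinite stable partially ordered set $P$. For $q\in P$ let $x_q\in\ell_\infty(P)$ be the indicator function of $\dn q$. There is a reflexive $G$-Banach space $X_P$, continuously included in $\ell_\infty(P)$, such that
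\begin{enumerate}
\item $\{x_q\colon q\in P\}$ is a bounded subset of $X_P$ with dense span, and $g\cdot x_q=x_{g\cdot q}$;
\item the coordinate functionals $e_p^*\colon x\mapsto x(p)$, $p\in P$, span a norm dense subspace of $X_P^*$.
\end{enumerate}
In particular, $X_P$ and $X_P^*$ have density at most $|P|$.
\end{proposition}

\begin{proof}
Suppose that the two iterated limits of a matrix $(x_{q_j}(p_i))_{i,j}$ exist and differ. Since the entries are $0$ or $1$, a sufficiently sparse set of indices gives a ladder in $P$ or in its opposite. Hence $\{x_q\colon q\in P\}$ is relatively weakly compact by Theorem~\ref{thm:Grothendieck}. By Krein's theorem, its closed absolutely convex hull $K$ is weakly compact. Let $Z$ be the space given by Theorem~\ref{thm:DFJP}, and let $X_P$ be the closed span of the vectors $x_q$ in $Z$.

The group acts isometrically on $\ell_\infty(P)$ by $(g\cdot x)(p):=x(g^{-1}\cdot p)$, and $g\cdot x_q=x_{g\cdot q}$. It therefore preserves $K$, the norm of $Z$, and $X_P$. This gives (1). The functionals $e_p^*$ separate the points of $X_P=X_P^{**}$, so (2) follows from the Hahn--Banach theorem.
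\end{proof}

\begin{theorem}\label{thm:covers}
Let $P=G\times L$ be a stable $G$-cover of a saturated graph $L$, and let $\nn{\cdot}$ be an invariant renorming of $X_P$. Then there are vectors $x,y_1,y_2,\ldots\in X_P$ such that $y_k\to x$ weakly, $\inf_k\nn{y_k-x}>0$, and all the segments $[x,y_k]$ lie in the unit sphere of $\nn{\cdot}$.

Consequently, the $G$-Banach space $X_P\oplus_2X_P^*$ is bad.
\end{theorem}

\begin{proof}
Write $x_v:=x_{(1_G,v)}$ for $v\in L$ and $y_{vw}:=x_{(a_{vw},w)}$ for $v\to w$. By (C1), $y_{vw}-x_v$ is the indicator function of the non-empty set $D_{vw}$. Define a bounded positive function on $L$ by
\[\varphi(v):=\nn{x_v}.\]
Since $y_{vw}=a_{vw}\cdot x_w$, the invariance of the norm gives
\begin{equation}\label{eq:invariance}
\nn{y_{vw}}=\varphi(w).
\end{equation}
For each $v$ choose $f_v\in X_P^*$, of dual norm one with respect to $\nn{\cdot}$, with $f_v(x_v)=\varphi(v)$.\medskip

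\noindent\textbf{Claim 1.} For every $v\in L$ there is a countable set $N_v\subseteq L$ such that every successor $w\notin N_v$ of $v$ satisfies $f_v(y_{vw})=\varphi(v)$ and $\varphi(w)\geq\varphi(v)$.

By Proposition~\ref{prop:space}(2), $f_v$ lies in the closed span of $\{e_p^*\colon p\in C\}$ for some countable $C\subseteq P$. Let $N_v$ be the set of successors $w$ of $v$ such that $D_{vw}$ meets $C$. It is countable by (C2). For any other successor $w$, the vector $y_{vw}-x_v$ vanishes on $C$, so $f_v(y_{vw})=f_v(x_v)=\varphi(v)$. The inequality now follows from \eqref{eq:invariance}.\medskip

The function $\gamma\mapsto\sup\{\varphi(v)\colon r(v)\geq\gamma\}$ is non-increasing on $\omega_1$, so it is eventually constant. Fix $\gamma_0<\omega_1$ and $m>0$ such that
\begin{equation}\label{eq:sup}
\sup\{\varphi(v)\colon r(v)\geq\gamma\}=m\quad\text{for all }\gamma\geq\gamma_0.
\end{equation}

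\noindent\textbf{Claim 2.} There is $v\in L$ with $r(v)=\gamma_0+1$ and $\varphi(v)=m$.

By \eqref{eq:sup}, the rank is unbounded on each of the sets $V_n:=\{u\in L\colon\varphi(u)>m-1/n\}$. By (S2), there are $v_n\in V_n$ with uncountably many common successors of rank $\gamma_0+1$. Let $v$ be one of them outside $\bigcup_nN_{v_n}$. Claim 1 gives $\varphi(v)\geq\varphi(v_n)>m-1/n$ for all $n$, and \eqref{eq:sup} gives $\varphi(v)\leq m$.\medskip

Take $v$ as in Claim 2. By (S1), it has distinct successors $w_1,w_2,\ldots$ of rank $\gamma_0$ outside $N_v$. By Claim 1, \eqref{eq:invariance} and \eqref{eq:sup},
\[m=f_v(y_{vw_k})\leq\nn{y_{vw_k}}=\varphi(w_k)\leq m.\]
Put $x:=x_v/m$ and $y_k:=y_{vw_k}/m$. These are unit vectors at which $f_v$ takes the value $1$, so the segments $[x,y_k]$ lie in the unit sphere. By (C2), $y_k\to x$ coordinatewise. The sequence is bounded, so it converges weakly by Proposition~\ref{prop:space}(2). Finally, $\|y_k-x\|_\infty=1/m$ and the inclusion $X_P\to\ell_\infty(P)$ is bounded, whence $\inf_k\nn{y_k-x}>0$.

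For the last assertion, let $G$ act on $X_P^*$ by $(g\cdot f)(x):=f(g^{-1}\cdot x)$, and consider an invariant renorming of $X_P\oplus_2X_P^*$. We have shown that its restriction to $X_P$ is neither strictly convex nor Kadec--Klee. If its restriction to $X_P^*$ were G\^ateaux smooth, then the dual norm on the reflexive space $X_P$ would be a strictly convex invariant renorming, which is impossible.
\end{proof}

\section{Separable groups and invariant renormings}\label{sec:separable}

We now show that the phenomenon of Theorem~\ref{thm:covers} cannot occur for separable groups. This section is independent of the previous one. The point is that the projections of Amir and Lindenstrauss \cite{AmLi68} can be made to commute with such a group. For operators $(Q_\alpha)$ and a finite set $B$ of indices we write $Q_B:=\sum_{\alpha\in B}Q_\alpha$.

\begin{lemma}\label{lem:PRI}
Let $G$ be a separable topological group and $X$ a WCG $G$-Banach space of density $\kappa>\aleph_0$. There are $G$-equivariant projections $(Q_\alpha)_{\alpha<\kappa}$ on $X$, with $\|Q_\alpha\|\leq2$ and $\dens Q_\alpha X<\kappa$, such that for all $x\in X$ and $\ep>0$
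\begin{enumerate}[label=\textup{(\alph*)}]
\item the set $\{\alpha\colon\|Q_\alpha x\|\geq\ep\}$ is finite;
\item $\|x-Q_Bx\|<\ep$ for some finite set $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a countable dense subgroup $G_0\leq G$, a dense set $\{z_\beta\colon\beta<\kappa\}\subseteq X$, and a weakly compact absolutely convex set $K\subseteq X$ with dense span. For $y\in X$ choose $f_y\in B_{X^*}$ with $f_y(y)=\|y\|$. For $f\in X^*$ choose $k_f\in K$ with $f(k_f)=\max_K|f|$. We take $f_0=0$ and $k_0=0$.

For $\alpha\leq\kappa$ let $(Y_\alpha,F_\alpha)$ be the smallest pair of $G_0$-invariant $\Q$-linear subspaces of $X$ and $X^*$ such that $z_\beta\in Y_\alpha$ for $\beta<\alpha$, $f_y\in F_\alpha$ for $y\in Y_\alpha$, and $k_f\in Y_\alpha$ for $f\in F_\alpha$. These pairs increase with $\alpha$, at a limit ordinal they are the unions of the earlier ones, and $|Y_\alpha|\leq|\alpha|+\aleph_0$. Put $M_\alpha:=\bigcap_{f\in F_\alpha}\ker f$.\medskip

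\noindent\textbf{Claim.} $X=\overline{Y_\alpha}\oplus M_\alpha$, and the corresponding projection $P_\alpha$ onto $\overline{Y_\alpha}$ has norm at most $1$.

For $y\in Y_\alpha$ and $u\in M_\alpha$ we have $\|y\|=f_y(y+u)\leq\|y+u\|$. So the sum is direct and closed, and it remains to see that it is dense. Let $h\in X^*$ vanish on it. Since $h$ vanishes on $M_\alpha$, it lies in the weak$^*$ closure of the linear space $\overline{F_\alpha}$. By the Mackey--Arens theorem, for each $\ep>0$ there is $f\in F_\alpha$ with $\max_K|f-h|<\ep$. As $h(k_f)=0$, we get $\max_K|f|=(f-h)(k_f)<\ep$, and so $\max_K|h|<2\ep$. Hence $h=0$.\medskip

The range and the kernel of $P_\alpha$ are closed and $G_0$-invariant, hence $G$-invariant. Thus $P_\alpha$ is equivariant. We have $P_0=0$, $P_\kappa=\id$, and $P_\alpha P_\beta=P_\beta P_\alpha=P_\alpha$ for $\alpha\leq\beta$. For a limit ordinal $\lambda\leq\kappa$, the union of the spaces $P_\alpha X$, $\alpha<\lambda$, is dense in $P_\lambda X$. Therefore $\alpha\mapsto P_\alpha x$ is norm continuous on $[0,\kappa]$ for every $x$.

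Set $Q_\alpha:=P_{\alpha+1}-P_\alpha$. If (a) failed along $\alpha_1<\alpha_2<\cdots$, continuity would fail at $\sup_n\alpha_n$. By transfinite induction, $P_\alpha x$ lies in the closure of $\{Q_Bx\colon B\subseteq\alpha\text{ finite}\}$ for every $\alpha\leq\kappa$. This gives (b).
\end{proof}

\begin{theorem}\label{thm:reduction}
Let $G$ be a separable topological group and $X$ a WCG $G$-Banach space. If every separable closed invariant subspace of $X$ has a strictly convex, resp. LUR, invariant renorming, then so does $X$.
\end{theorem}

\begin{proof}
We argue by induction on $\dens X$, the separable case being the hypothesis. If $X$ is not separable, take $(Q_\alpha)$ from Lemma~\ref{lem:PRI}. Each $Q_\alpha X$ is a closed invariant subspace of smaller density, and it is WCG because it is a continuous linear image of $X$. So it has an invariant renorming of the required kind. Lemma~\ref{lem:gluing} glues these renormings together.
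\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For any invariant renorming, $\overline{\co(\orb(x,-x))}$ is contained in the closed ball about the origin that has $x$ on its boundary. This shows that the condition is necessary. It is sufficient by Theorems~\ref{thm:DD} and~\ref{thm:reduction}.
\end{proof}

\begin{corollary}\label{cor:separable}
If $G$ is a separable topological group, then every reflexive $G$-Banach space $X$ has an LUR invariant renorming, and also a Fr\'echet smooth one.
\end{corollary}

\begin{proof}
The first assertion follows from Theorems~\ref{thm:Lancien} and~\ref{thm:reduction}. Apply it to the action on $X^*$ of a countable dense subgroup $G_0\leq G$, taken with the discrete topology. The dual of the resulting LUR norm is a Fr\'echet smooth norm on $X$ (see \cite[Proposition II.1.5]{DGZ}). It is $G_0$-invariant, hence $G$-invariant.
\end{proof}

\begin{remark}\label{rem:complex}
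Theorems~\ref{thm:A} and~\ref{thm:B} also hold over the complex numbers. For the positive statement, apply the real case to the separable group $G\times\T$, where the circle $\T$ acts by scalar multiplication. For the negative statements, note that the complexification of a bad space is reflexive and contains that space as an invariant real subspace.
\end{remark}

\section{Groups with bad representations and their classification}\label{sec:examples}

We start with two permanence properties. We then construct stable covers for uncountable abelian groups and for arbitrary groups of cardinality at least $\cc$, and deduce the main theorems.

\begin{proposition}\label{prop:closure}
A topological group $G$ has a bad $G$-Banach space in each of the following cases:
\begin{enumerate}
\item some quotient of $G$ by a closed normal subgroup has one;
\item some open subgroup $H\leq G$ has one.
\end{enumerate}
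\end{proposition}

\begin{proof}
For (1), compose the action with the quotient map. For (2) we use the induced representation, as in \cite[Proposition 5.1]{DD26}. Let $X$ be a bad $H$-Banach space. Let $Y$ be the space of functions $F\colon G\to X$ such that $F(gh)=h^{-1}\cdot F(g)$ for $g\in G$, $h\in H$, and
\[\|F\|^2:=\sum_{gH\in G/H}\|F(g)\|^2<\infty.\]
It is an $\ell_2$-sum of copies of $X$, so it is reflexive, and $G$ acts on it isometrically by left translations. The open subgroup $gHg^{-1}$ acts continuously on the functions supported on $gH$. Such functions span a dense subspace, so the action of $G$ is continuous. The functions supported on $H$ form an $H$-equivariant isometric copy of $X$. Since the three properties in the definition of a bad space pass to closed subspaces, $Y$ is bad.
\end{proof}

\begin{theorem}\label{thm:abelian}
Let $G$ be a direct sum of $\aleph_1$ non-trivial cyclic groups. Then some saturated graph of cardinality $\aleph_1$ has a stable $G$-cover.
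\end{theorem}

\begin{proof}
Let $L:=\omega_1\times\omega_1$, let $r(\alpha,\beta):=\alpha$, and put
\[(\alpha,\beta)\to(\gamma,\delta)\quad\text{if}\quad\gamma<\alpha\ \text{ and }\ \beta<\delta.\]
Countably many vertices of rank greater than $\gamma$ have $(\gamma,\delta)$ as a common successor for all large $\delta$. So $L$ is saturated. The relation $\to$ is a strict partial order. It has no infinite chain, because an infinite monotone sequence would be decreasing in one of the two coordinates.

Let $E$ be the set of edges. As $|E|=\aleph_1$, we may write $G=\bigoplus_{e\in E}\langle g_e\rangle$ with $g_e\neq0$, using additive notation. For a finite set $F\subseteq E$ put $g_F:=\sum_{e\in F}g_e$, so that $\supp g_F=F$. We identify a directed path with its set of edges, and we allow the empty path from a vertex to itself. On $P:=G\times L$ define
\[(g,v)\leq(h,w)\quad\text{if}\quad h-g=g_F\ \text{ for some directed path $F$ from $v$ to $w$}.\]
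Since $L$ has no directed cycle, this is a $G$-invariant partial order.\medskip

\noindent\textbf{Claim 1.} $P$ is a $G$-cover of $L$, with $a_{vw}:=g_e$ for the edge $e=(v\to w)$.

Condition (C1) is clear. Suppose that $(g,u)\leq(g_e,w)$ and $e\notin\supp g$. Then the path $F$ from $u$ to $w$ with $g_F=g_e-g$ contains $e$, necessarily as its last edge. Deleting this edge shows that $(g,u)\leq(0,v)$. Hence $(g,u)\in D_{vw}$ only if $e\in\supp g$, and (C2) follows.\medskip

For a finite set $F\subseteq E$, let $\partial F:=\sum_{(u\to u')\in F}([u']-[u])$ be its boundary in the free abelian group with basis $\{[u]\colon u\in L\}$.\medskip

\noindent\textbf{Claim 2.} $F$ is a directed path from $v$ to $w$ if and only if $\partial F=[w]-[v]$.

Only the `if' part needs proof. Start at $v$ and follow unused edges of $F$ as long as possible. The condition on $\partial F$ forces this path to stop at $w$. The set of remaining edges has zero boundary, so it is empty, since otherwise it would contain a directed cycle.\medskip

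We say that a sequence in $G$ \emph{converges} to $g\in G$ if, for each $e\in E$, its $e$-th coordinate is eventually equal to that of $g$. Let $\mathcal K$ be the set of all $g_F$ such that $F$ is a subset of a directed path.\medskip

\noindent\textbf{Claim 3.} Every sequence in $\mathcal K$ has a subsequence converging to an element of $\mathcal K$.

A sequence $(g_{F_n})$ in $\mathcal K$ involves only countably many edges. So we may assume that the indicator functions of the sets $F_n$ converge pointwise to that of a set $F\subseteq E$. Every finite subset of $F$ is contained in some $F_n$. Hence the endpoints of the edges of $F$ form a chain in $L$, and $F$ is finite. Then $F$ itself is contained in some $F_n$, so $g_F\in\mathcal K$.\medskip

\noindent\textbf{Claim 4.} $P$ is stable.

Suppose that $p_i=(b_i,v_i)$ and $q_j=(c_j,w_j)$ form a ladder. Restricting both sequences to the same infinite set of indices gives a ladder again. We have $c_j-b_1\in\mathcal K$ for $j>1$, so by Claim 3 we may assume that $(c_j)$ converges to some $c\in G$. By Claim 3 again, $c-b_i\in\mathcal K$ for every $i$, and we may assume that $(b_i)$ converges to some $b\in G$. Put
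\[R:=\supp(c-b),\qquad S_i:=\supp(b-b_i),\qquad T_j:=\supp(c_j-c).\]
These sets are finite, and each edge lies in only finitely many of them. After a further restriction, $R$, $S_i$ and $T_j$ are pairwise disjoint whenever $i\neq j$.

For $i<j$, the element
\[c_j-b_i=(c-b)+(b-b_i)+(c_j-c)\]
has the form $g_F$. Since the three summands have disjoint supports, we get $c-b=g_R$, $b-b_i=g_{S_i}$ for $i\geq1$, and $c_j-c=g_{T_j}$ for $j\geq2$. Therefore $c_j-b_i=g_{R\cup S_i\cup T_j}$ whenever $j\geq2$ and $i\neq j$. By Claim 2, for such $i$ and $j$,
\[p_i\leq q_j\iff\partial R+\partial S_i+[v_i]=[w_j]-\partial T_j.\]
The left side of this equation depends only on $i$, and the right side only on $j$. The equation holds for $(i,j)=(3,4)$, $(1,4)$ and $(1,2)$, so it holds for $(3,2)$. Thus $p_3\leq q_2$, a contradiction.

This argument used only that $\to$ is a strict partial order without infinite chains. The map $(g,v)\mapsto(-g,v)$ identifies the opposite of $P$ with the order built in the same way from the reversed graph. So the opposite of $P$ contains no ladder either.
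\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $G:=\bigoplus_{\omega_1}\Z_2$ and let $P$ be the cover from Theorem~\ref{thm:abelian}. By Theorem~\ref{thm:covers}, $X:=X_P\oplus_2X_P^*$ is bad. Its density is at most $|P|=\aleph_1$, and it is not separable by Theorem~\ref{thm:Lancien}.
\end{proof}

\begin{remark}\label{rem:extreme}
In a reflexive $G$-Banach space, every vector $x$ is an extreme point of $C:=\overline{\co(\orb(x,-x))}$. Indeed, $C$ has open slices of arbitrarily small diameter, and each of them meets $\orb(x,-x)$. The isometries $\pm g$ preserve $C$ and act transitively on $\orb(x,-x)$. So $x$ itself lies in arbitrarily small open slices of $C$, and is therefore extreme. Thus Theorem~\ref{thm:A} shows that the separability assumptions in Theorems~\ref{thm:DD} and~\ref{thm:C} cannot be dropped.
\end{remark}

\begin{corollary}\label{cor:sections}
Let $G$ be a discrete group. If some subgroup of $G$ has an uncountable abelian quotient, then there is a bad $G$-Banach space. This applies in particular when $G$ is uncountable and virtually solvable.
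\end{corollary}

\begin{proof}
An abelian group embeds in the divisible hull of the subgroup generated by a maximal independent family, and this hull is countable if the family is. So every uncountable abelian group contains a direct sum of $\aleph_1$ non-trivial cyclic groups. Now apply Theorems~\ref{thm:abelian} and~\ref{thm:covers} and Proposition~\ref{prop:closure}. For the last statement, observe that some factor of the derived series of an uncountable solvable group is uncountable.
\end{proof}

The proof of Theorem~\ref{thm:abelian} used commutativity to control the many paths between two vertices. For an arbitrary group we use a larger graph, in which directed paths are determined by their endpoints.

\begin{theorem}\label{thm:continuum}
There is a saturated graph $L$ of cardinality $\cc$ that has a stable $G$-cover for every group $G$ with $|G|\geq\cc$.
\end{theorem}

\begin{proof}
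The vertices of $L$ are the ordinals $w<\cc$. Since $\cc^{\aleph_0}=\cc$, we can list all pairs $(\gamma,S)$, with $\gamma<\omega_1$ and $S\subseteq\cc$ countable, as $(\gamma_w,S_w)_{w<\cc}$, so that each pair occurs $\cc$ times. Put $r(w):=\gamma_w$.

We define by recursion a set $\pred(w)\subseteq w$ and the countable set
\[A(w):=\{w\}\cup\bigcup_{t\in\pred(w)}A(t).\]
Namely, we put $\pred(w):=S_w$ provided that $S_w\subseteq w$, that $r(t)>r(w)$ for all $t\in S_w$, and that the sets $A(t)$, $t\in S_w$, are pairwise disjoint. Otherwise we put $\pred(w):=\emptyset$. We write $t\to w$ if $t\in\pred(w)$.

By induction, if $v\in A(w)\setminus\{w\}$, then
\begin{equation}\label{eq:monotone}
A(v)\subseteq A(w),\qquad v<w,\qquad r(v)>r(w),
\end{equation}
and there is exactly one $t\in\pred(w)$ with $v\in A(t)$.\medskip

\noindent\textbf{Claim 1.} $L$ is saturated.

The rank takes all values in $\omega_1$. Since $\cc$ has uncountable cofinality, each pair $(\gamma,S)$ occurs at $\cc$ many indices $w$ with $S\subseteq w$. Taking $S=\{v\}$ gives (S1). For (S2), choose $v_n\in V_n$ recursively so that $r(v_n)$ exceeds $\gamma$ and all the ranks occurring in $A(v_1)\cup\dots\cup A(v_{n-1})$. By \eqref{eq:monotone}, the sets $A(v_n)$ are pairwise disjoint. Now take $S=\{v_n\colon n\in\N\}$.\medskip

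Fix a group $G$ with $|G|\geq\cc$. We choose elements $k_{w,t}\in G$, for $t\in\pred(w)$, by recursion on $w$. Let $H_w$ be the subgroup generated by the elements chosen at the stages before $w$. Then $|H_w|\leq|w|+\aleph_0<|G|$, so $H_w$ has infinite index. We may therefore choose the countably many elements $k_{w,t}$ in distinct left cosets of $H_w$. Thus
\begin{equation}\label{eq:cosets}
k_{w,t}^{-1}k_{w,t'}\in H_{w+1}\setminus H_w\qquad\text{for distinct }t,t'\in\pred(w).
\end{equation}
For $v\in A(w)$ define $c(w,v)\in H_{w+1}$ recursively by $c(w,w):=1_G$ and
\[c(w,v):=k_{w,t}\,c(t,v)\qquad\text{if }t\in\pred(w)\text{ and }v\in A(t).\]
Induction on $w$ shows that $c(w,u)=c(w,v)c(v,u)$ whenever $v\in A(w)$ and $u\in A(v)$. Hence the formula
\[(g,v)\leq(h,w)\quad\text{if}\quad v\in A(w)\ \text{ and }\ g=h\,c(w,v)\]
defines a $G$-invariant partial order on $P:=G\times L$. If $(g,v)<(h,w)$, then $v<w$ and $r(v)>r(w)$ by \eqref{eq:monotone}. So $P$ has no infinite monotone sequence, and therefore no infinite chain.\medskip

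\noindent\textbf{Claim 2.} Two elements of $P$ with a common upper bound have a least upper bound.

We may assume that the two elements $(g,v)$ and $(g',v')$ are incomparable. Every common upper bound lies above a minimal one, so it suffices to show that a minimal common upper bound $(h,w)$ is unique.

If $v=w$, then $(g,v)=(h,w)\geq(g',v')$, which is excluded. Likewise $v'\neq w$. So $v\in A(t)$ and $v'\in A(t')$ for some $t,t'\in\pred(w)$. If $t=t'$, then $(hk_{w,t},t)$ would be a smaller common upper bound. Hence $t\neq t'$. Since $c(t,v)$ and $c(t',v')$ belong to $H_w$, \eqref{eq:cosets} gives
\[g^{-1}g'=c(t,v)^{-1}\,k_{w,t}^{-1}k_{w,t'}\,c(t',v')\in H_{w+1}\setminus H_w.\]
The sets $H_{w+1}\setminus H_w$, $w<\cc$, are pairwise disjoint. So $w$ is determined by $g^{-1}g'$, and then $h=g\,c(w,v)^{-1}$ is determined as well.\medskip

By Claim 2 and Lemma~\ref{lem:joins}, $P$ is stable.\medskip

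\noindent\textbf{Claim 3.} $P$ is a $G$-cover of $L$, with $a_{vw}:=k_{w,v}^{-1}$.

Condition (C1) holds because $c(w,v)=k_{w,v}$. Next, nothing lies strictly between $(1_G,v)$ and $(a_{vw},w)$. Indeed, if $(1_G,v)\leq(g,u)<(a_{vw},w)$, then $v\in A(u)\subseteq A(t)$ for some $t\in\pred(w)$. Disjointness forces $t=v$, so $u=v$ and $g=1_G$. Consequently, every $p\in D_{vw}$ satisfies $p\vee(1_G,v)=(a_{vw},w)$. For fixed $v$ the sets $D_{vw}$ are thus pairwise disjoint, which gives (C2).
\end{proof}

The passage from discrete to locally compact groups rests on a pigeonhole argument.

\begin{lemma}\label{lem:lc}
Let $\kappa$ be a cardinal of uncountable cofinality, and let $G$ be a metrizable locally compact group with $\dens G\geq\kappa$. Then some open subgroup of $G$ has a discrete quotient of cardinality at least $\kappa$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the quotient of $G$ by its identity component. By van Dantzig's theorem, $\Gamma$ has a compact open subgroup $U$. The preimage of $U$ in $G$ is $\sigma$-compact and metrizable, hence separable. So we can choose elements $k_\xi\in\Gamma$, $\xi<\kappa$, in distinct right cosets of $U$.

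The compact metrizable group $U$ has only countably many open subgroups. After passing to a subfamily of size $\kappa$, we may therefore assume that $V:=U\cap k_\xi Uk_\xi^{-1}$ and $k_\xi^{-1}Vk_\xi=U\cap k_\xi^{-1}Uk_\xi$ do not depend on $\xi$. Then the elements $k_\xi k_0^{-1}$ normalize $V$ and lie in distinct cosets of $V$. So the normalizer $N$ of $V$ is open, and $N/V$ is discrete of cardinality at least $\kappa$. The preimage of $N$ in $G$ is the required subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (1) is contained in Corollary~\ref{cor:separable}. For (2) we show that there is a bad $G$-Banach space.

If $\dens G\geq\cc$, then by Lemma~\ref{lem:lc} some open subgroup of $G$ has a discrete quotient of cardinality at least $\cc$. This quotient has a bad space by Theorems~\ref{thm:continuum} and~\ref{thm:covers}. If $G$ is non-separable and virtually solvable, then Lemma~\ref{lem:lc} with $\kappa=\aleph_1$ gives such a quotient that is uncountable and virtually solvable. It has a bad space by Corollary~\ref{cor:sections}. In both cases Proposition~\ref{prop:closure} yields a bad $G$-Banach space.
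\end{proof}

We can now state the classification in full.

\begin{corollary}\label{cor:classification}
Let $G$ be a metrizable locally compact group. Assume either that $G$ is virtually solvable or that the continuum hypothesis holds. The following are equivalent.
\begin{enumerate}
\item $G$ is separable.
\item Every reflexive $G$-Banach space has an LUR invariant renorming.
\item Every reflexive $G$-Banach space has a strictly convex invariant renorming.
\item Every reflexive $G$-Banach space has a Kadec--Klee invariant renorming.
\item Every reflexive $G$-Banach space has a Fr\'echet smooth invariant renorming.
\item Every reflexive $G$-Banach space has a G\^ateaux smooth invariant renorming.
\end{enumerate}
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:separable}, (1) implies (2) and (5). Clearly (2) implies (3) and (4), and (5) implies (6). If (1) fails, the proof of Theorem~\ref{thm:B} gives a bad $G$-Banach space, so (3), (4) and (6) all fail.
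\end{proof}

\appendix
\section{Gluing invariant renormings}

The following lemma is the invariant form of the gluing argument of Troyanski \cite{Tr71} and Zizler \cite{Zi84}. We include the proof because invariance has to be read off from the formula for the norm.

\begin{lemma}\label{lem:gluing}
Let $(Q_\alpha)_{\alpha<\kappa}$, with $\kappa$ infinite, be equivariant projections of norm at most $2$ on a $G$-Banach space $X$, satisfying \textup{(a)} and \textup{(b)} of Lemma~\ref{lem:PRI}. If each $Q_\alpha X$ has an LUR, resp. strictly convex, invariant renorming, then so does $X$.
\end{lemma}

\begin{proof}
Let $|\cdot|_\alpha$ be the given norm on $Q_\alpha X$, scaled so that $|\cdot|_\alpha\leq\|\cdot\|$. For a finite set $A\subseteq\kappa$ and $n,m\in\N$ define invariant seminorms by
\[q_{A,m}(x)^2:=\sum_{\alpha\in A}|Q_\alpha x|_\alpha^2+\frac1m\sum_{B\subseteq A}\|x-Q_Bx\|^2,\qquad p_{n,m}:=\sup_{|A|=n}q_{A,m}.\]
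We have $p_{n,m}(x)^2\leq C_n\|x\|^2$ with $C_n:=4n+2^n(1+2n)^2$. Hence
\[\nn{x}^2:=\|x\|^2+\sum_{n,m=1}^\infty\frac{p_{n,m}(x)^2}{2^{n+m}C_n}\]
defines an invariant renorming. We treat the LUR case. The strictly convex case is the same argument applied to constant sequences.

Suppose that $\Delta_{\nn{\cdot}}(x,x_k)\to0$. Then $\Delta_{p_{n,m}}(x,x_k)\to0$ for all $n,m$. We may assume that $x\neq0$. Fix $0<\ep<\|x\|$. By (b), there is a non-empty finite set $B$ with $\|x-Q_Bx\|<\ep$ and $Q_\alpha x\neq0$ for $\alpha\in B$. Put
\[\delta:=\min_{\alpha\in B}|Q_\alpha x|_\alpha,\qquad A:=\{\alpha\colon|Q_\alpha x|_\alpha\geq\delta\},\qquad\eta:=\delta^2-\sup_{\alpha\notin A}|Q_\alpha x|_\alpha^2.\]
Then $B\subseteq A$, and by (a) the set $A$ is finite and $\eta>0$. Let $n:=|A|$, and choose $m$ with $C_n\|x\|^2/m<\eta/2$. For every $A'\neq A$ with $|A'|=n$ we get
\begin{equation}\label{eq:gap}
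q_{A',m}(x)^2\leq q_{A,m}(x)^2-\eta/2.
\end{equation}

Write $p:=p_{n,m}$. Choose sets $A_k$ of size $n$ such that $q_k:=q_{A_k,m}$ satisfies $q_k(x+x_k)^2>p(x+x_k)^2-1/k$. Then
\[\Delta_{q_k}(x,x_k)+2\big(p(x)^2-q_k(x)^2\big)\leq\Delta_p(x,x_k)+1/k\longrightarrow0.\]
Both terms on the left are non-negative. By \eqref{eq:gap}, $A_k=A$ for large $k$, and so $\Delta_{q_{A,m}}(x,x_k)\to0$. The same then holds for each of the finitely many seminorms that make up $q_{A,m}$. Hence $Q_\alpha x_k\to Q_\alpha x$ for $\alpha\in A$, and $\|x_k-Q_Bx_k\|\to\|x-Q_Bx\|<\ep$. It follows that $\limsup_k\|x_k-x\|\leq2\ep$. As $\ep$ was arbitrary, $x_k\to x$.
\end{proof}

\end{document}
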